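# Dihedral codes approach the Singleton bound over large fields and pass the entropy-1/4 bound over every field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bazzi and Mitter (for $q=2$) and Fan and Lin (for all $q$) proved that long dihedral codes over $\mathbb F_q$ of asymptotic rate $1/2$ reach every relative distance $\delta$ with $h_q(\delta)<1/4$. This guarantee is below $1/4$ for every $q$. We prove that such codes reach $\delta=\frac12-\frac{5}{\log_2 q}$. This tends to the Singleton bound, with a gap of the same order as in the Gilbert–Varshamov bound. For every $q$ we also replace the constant $1/4$ by $3/10$, and for $q=2$ we raise the relative distance from $0.0416\ldots$ to $0.058$. The codes are self-dual for even $q$ and have complementary duals for odd $q$. All results are unconditional.

## 1. Introduction

Let $F=\mathbb F_q$. A *dihedral code* of length $2n$ is a left ideal in the group algebra over $F$ of the dihedral group of order $2n$. A code $C$ is *LCD* if $C\cap C^\perp=0$. We write $|x|$ for the Hamming weight, and
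$$h_q(\delta)=\delta\log_q(q-1)-\delta\log_q\delta-(1-\delta)\log_q(1-\delta)\qquad(0\le\delta\le1-1/q).$$
We put $h_q(\delta)=1$ for $\delta\ge 1-1/q$, so that $h_q$ is concave and nondecreasing on $[0,\infty)$.

### Previous results

Bazzi and Mitter [2] proved that binary dihedral codes of asymptotic rate $1/2$ reach every relative distance $\delta$ with $h_2(\delta)<1/4$. Fan and Lin [6, Theorems 1.1 and 1.2(2)] treated every $q$. They showed that there are arbitrarily long dihedral codes of rate $1/2$, self-dual for even $q$ and LCD for odd $q$, with relative distance greater than $\delta$ whenever
$$h_q(\delta)<\tfrac14. \tag{1}$$

Condition (1) was also obtained for self-dual double circulant codes by Alahmadi, Özdemir and Solé [1], assuming Artin's conjecture. Lin and Fan [12] obtained it unconditionally for self-dual quasi-abelian codes of index 2. It is the bound recorded in the later paper [5]. To our knowledge, (1) is the best known bound for dihedral codes of rate $1/2$ and for self-dual double circulant codes, for every $q$. The Gilbert–Varshamov (GV) bound for unrestricted codes of rate $1/2$ is $h_q(\delta)<1/2$.

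### New results

Let $R=F[t]/(t^n-1)$ and $\bar x(t)=x(t^{-1})$. The dihedral group algebra is $R\oplus Rv$, with $v^2=1$ and $vx=\bar xv$. We identify $x+yv$ with $(x,y)\in F^{2n}$. For a unit $a\in R$, put
$$C_a=R(1+av)=\{(x,ax):x\in R\}.$$
This is a double circulant code of rate $1/2$. The Euclidean inner product of $x,x'\in R$ is the constant coefficient of $x\overline{x'}$, so $C_a^\perp=C_{-1/\bar a}$. Let
$$\mathbb T=\{a\in R:\ a\bar a=1,\ a(1)=1\}.$$
For $a\in\mathbb T$ we have $v(1+av)=\bar a(1+av)$ and $C_a^\perp=C_{-a}$. Hence **$C_a$ is a dihedral code, self-dual if $q$ is even and LCD if $q$ is odd.**

Call an odd prime $n\nmid q$ *admissible* if the multiplicative order $k$ of $q$ modulo $n$ is even and $k\ge(\log_q n)^2$. The first condition holds for a set of primes of positive density, by theorems of Hasse and Odoni. The second holds for a set of primes of density one. Both facts are given in [6, Lemmas 2.6 and 2.7]. So there are infinitely many admissible primes.

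**Theorem 1.** *Let $q$ be a prime power and $0<\delta<1/2$. Assume that at least one of the following holds:*

- **(A)** $\displaystyle \delta+\frac{1+4h_2(\delta)}{\log_2q}<\frac12$, *which is true in particular if* $\displaystyle\delta\le\frac12-\frac5{\log_2q}$;
- **(B)** $h_q(\delta)<3/10$;
- **(C)** $h_q(2\delta)<1/2$;
- **(D)** $q=2$ *and* $\delta\le0.058$.

*Then, as $n\to\infty$ through admissible primes, the proportion of $a\in\mathbb T$ for which $C_a$ has relative distance greater than $\delta$ tends to $1$.*

*In particular, there are arbitrarily long dihedral codes over $\mathbb F_q$ of rate $1/2$ and relative distance greater than $\delta$ that are self-dual for even $q$ and LCD for odd $q$.*

Each of (B) and (C) strictly improves (1) for every $q$. By (A) and the Singleton bound, the best asymptotic relative distance of rate-$1/2$ dihedral codes **tends to $1/2$ as $q\to\infty$**. Condition (1) gives only $1/4$ in this limit.

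The table lists the resulting thresholds for $\delta$, truncated to three decimals.

| $q$ | $2$ | $3$ | $4$ | $16$ | $256$ | $2^{32}$ | $2^{128}$ | $\to\infty$ |
|---|---|---|---|---|---|---|---|---|
| Previous bound (1) | .041 | .061 | .074 | .120 | .168 | .225 | .243 | $1/4$ |
| **Theorem 1** | **.058** | **.079** | **.094** | **.150** | **.207** | **.351** | **.461** | $\mathbf{1/2}$ |
| GV, unrestricted codes | .110 | .159 | .189 | .289 | .380 | .468 | .492 | $1/2$ |

If $\iota\in F$ satisfies $\iota^2=-1$ and $a\in\mathbb T$, then $C_{\iota a}$ is self-dual and has the same weights as $C_a$. This gives the following improvement of [1].

**Corollary 2.** *Let $q\not\equiv3\pmod4$ and let $\delta$ be as in Theorem 1. Then there are arbitrarily long self-dual double circulant codes over $\mathbb F_q$ with relative distance greater than $\delta$.*

We do not prove that dihedral codes attain the GV bound itself, which is $\frac12-\frac{1+o(1)}{\log_2q}$ for large $q$.

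**Remark.** Theorem 1.2(1) of [6] also asserts that good self-orthogonal dihedral codes exist for odd $q$. It rests on [6, Theorem 4.5(1)], which Fan and Leng [4] showed to be false. We make no claim about that case.

Such codes would in fact give asymptotically good cyclic codes. Let $q$ be odd and $\gcd(n,q)=1$. If a self-orthogonal dihedral code contains $(x,y)$, it contains all shifts of $(\bar y,\bar x)$, so $2xy=0$. Since $R$ is a product of fields, the code then contains $(x,0)$ and $(0,y)$. It is therefore the direct sum of a cyclic code and its reversal.

### Method

Condition (1) comes from comparing the roughly $q^{n/2}$ codes $C_a$ with the roughly $q^{2nh_q(\delta)}$ words of small weight. However, $(x,y)$ can lie in some $C_a$ only if $x\bar x=y\bar y$. We use this equation in three ways.

- For (A), we treat it as a system of quadrics. A Reed–Solomon-type code over the algebraic closure limits the dimension of the set of bad parameters $a$.
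- For (B), we use the fact that a circle meets each of its nontrivial translates in at most two points.
- For (C), we pass to a codeword fixed by a reflection.

Part (D) combines the last two arguments.

## 2. Reduction to a counting problem

Let $n$ be admissible, and let $k$ be the order of $q$ modulo $n$. Then
$$R=K_0\oplus K_1\oplus\dots\oplus K_r,\qquad r=(n-1)/k.$$
Here $K_0\cong F$ is spanned by the all-one word. Each other $K_i$ is a field of order $q^k$ in which the image of $t$ has order $n$. We write $x^{(i)}$ for the component of $x$ in $K_i$, and $x_u$ for the coefficient of $t^u$.

Since $q^{k/2}\equiv-1\pmod n$, we have $\bar x=x^{q^{k/2}}$. Therefore $\mathbb T\cong\prod_{i=1}^r\mathbb T_i$, where $\mathbb T_i=\{\xi\in K_i:\xi\bar\xi=1\}$ has $q^{k/2}+1$ elements.

For $S\subseteq\{1,\dots,r\}$, put
$$R_S=K_0\oplus\bigoplus_{i\in S}K_i,\qquad A_S=\{(x,y)\in R_S^2:x(1)=y(1)\},\qquad \mathbb T_S=\prod_{i\in S}\mathbb T_i .$$
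The ideal $R_S$ is a cyclic code of dimension $k|S|+1$. By a standard property of cyclic codes,
$$\text{an element of }R_S\text{ is determined by any }k|S|+1\text{ consecutive coefficients.}\tag{2}$$

Let $S\neq\emptyset$. A *witness* for $a\in\mathbb T_S$ is a pair $(x,y)\in A_S$ such that
$$|x|+|y|\le2\delta n\qquad\text{and}\qquad y^{(i)}=a^{(i)}x^{(i)}\ne0\quad\text{for all }i\in S.$$
Let $B_S$ be the set of $a\in\mathbb T_S$ that have a witness.

**Convention.** Throughout, $d=k|S|$. The notation $o(d)$ refers to $n\to\infty$ with $q$, $\delta$ and the constant $\eta$ of Section 3 fixed. It is uniform in $S$ and in all other parameters. Since $d\ge k\ge(\log_qn)^2$, each of $\log n$, $|S|$ and $\sqrt d\log d$ is $o(d)$.

As in [2, 6], we sort codewords by their nonzero components.

**Lemma 3.** *Suppose there is $\varepsilon>0$ such that $|B_S|\le q^{(1/2-\varepsilon)d}$ for all large admissible $n$ and all $S\ne\emptyset$. Then the conclusion of Theorem 1 holds.*

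*Proof.* Suppose $C_a$ contains a nonzero word $(x,ax)$ of weight at most $2\delta n$. The set $S=\{i\ge1:x^{(i)}\ne0\}$ is nonempty, since otherwise the word has weight $2n$. The word is a witness for the projection of $a$ to $\mathbb T_S$. As $|\mathbb T_S|\ge q^{d/2}$, the proportion of such $a$ is at most
$$\sum_{S\ne\emptyset}q^{-\varepsilon k|S|}=(1+q^{-\varepsilon k})^r-1\le\exp(nq^{-\varepsilon k})-1\longrightarrow0.\qquad\square$$

From now on, $S\ne\emptyset$ is fixed and $n$ is large.

## 3. Large fields: proof of (A)

Assume (A). Fix $\eta$ with $\delta<\eta<1/2$ and
$$(\tfrac12-\eta)\log_2q>1+4h_2(\delta).\tag{3}$$
Put $\ell=\lceil\eta n\rceil$, so that $\ell<n/2$.

Let $\Omega$ be an algebraic closure of $F$. For an $F$-subspace $L$ of $F^n$ or $F^{2n}$, let $L_\Omega$ be its $\Omega$-span. Given a primitive $n$th root of unity $\zeta\in\Omega$, write
$$\hat x(j)=\sum_{u=0}^{n-1}x_u\zeta^{uj}\qquad(x\in\Omega^n,\ j\in\mathbb Z).$$
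Each $K_i$ with $i\ge1$ corresponds to a coset of $\langle q\rangle$ in $(\mathbb Z/n)^\times$. Namely, for $x\in R$ and $j$ in that coset, $\hat x(j)$ is the image of $x^{(i)}$ under an embedding $K_i\to\Omega$.

Let $J\subset\mathbb Z$ be the set of integers lying in the cosets that correspond to $S$. Then $J=-J$, and $J$ is a union of $d$ nonzero residue classes modulo $n$. Moreover,
$$(R_S)_\Omega=\{x\in\Omega^n:\hat x(j)=0\text{ for all }j\notin J\cup n\mathbb Z\}.$$

### 3.1 A reference code over $\Omega$

**Lemma 4.** *The root $\zeta$ can be chosen so that every set $I$ of at most $2n$ consecutive integers satisfies*
$$|I\cap J|=|I|\,d/n+O(\sqrt d\log d).$$

*Proof.* Let $\tilde J$ be the image of $J$ in $\mathbb Z/n$. By changing $\zeta$ we can replace $\tilde J$ by $c\tilde J$ for any $c\ne0$. Put $\Phi(c)=\sum_{j\in\tilde J}\exp(2\pi\mathrm i\,cj/n)$. For $1\le\nu\le d<n$, Parseval's identity gives
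$$\frac1{n-1}\sum_{c\ne0}|\Phi(\nu c)|^2\le\frac{nd}{n-1}\le2d.$$
By Cauchy–Schwarz and averaging, some $c\ne0$ satisfies $\sum_{\nu=1}^d|\Phi(\nu c)|/\nu=O(\sqrt d\log d)$.

Now consider the $d$ points $cj/n\in\mathbb R/\mathbb Z$, $j\in\tilde J$. The Erdős–Turán inequality [11, Chapter 2, Theorem 2.5] states that, for every integer $H\ge1$, the number of these points in an arc of length $\rho$ is
$$\rho d+O\Big(\frac dH+\sum_{\nu=1}^H\frac{|\Phi(\nu c)|}{\nu}\Big).$$
Take $H=d$, and split $I$ into two intervals of length at most $n$. $\square$

Fix such a $\zeta$, and put
$$J^+=J\cap(0,n/2),\qquad P=J\cap[1,\ell],\qquad m=|J^+|=d/2,\qquad g=m-|P|.$$
By Lemma 4,
$$g=(\tfrac12-\eta)d+o(d).\tag{4}$$

For $j\in J^+$ and a parameter $\theta_j\in\Omega$, consider the following two linear equations in $(x,y)$:
$$\hat y(j)=\theta_j\,\hat x(j),\qquad\hat x(-j)=\theta_j\,\hat y(-j).\tag{$E_j$}$$
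Choose $\lambda\in\Omega^\times$ with $\lambda^n\ne1$. Let $D$ be the space of all $(x,y)\in(A_S)_\Omega$ that satisfy $(E_j)$ with $\theta_j=\lambda^j$ for every $j\in P$.

The *support* of a subspace of $\Omega^{2n}$ is the union of the supports of its elements. The next lemma is a variant of the BCH bound.

**Lemma 5.** *There is an integer $\Delta\ge0$, with $\Delta=o(d)$, such that every subspace $D'\subseteq D$ of dimension $s\ge1$ has support of size at least $2n\tau_s$, where*
$$\tau_s=\eta+\frac{\max(s-\Delta,0)}{2d}.$$

*Proof.* Let $\sigma$ be the size of the support of $D'$. For $(x,y)\in D'$ and $j\in\mathbb Z$, put
$$f(j)=\hat y(j)-\lambda^j\hat x(j)=\sum_uy_u(\zeta^u)^j-\sum_ux_u(\lambda\zeta^u)^j.$$
The $2n$ elements $\zeta^u,\lambda\zeta^u$ are distinct and nonzero, and at most $\sigma$ of the coefficients are nonzero. By the Vandermonde determinant, if $f$ vanishes at $\sigma$ consecutive integers, then $(x,y)=0$.

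We have $f(j)=0$ for $j\notin J\cup n\mathbb Z$. Also $f(0)=y(1)-x(1)=0$, and $f(\pm j)=0$ for $j\in P$. So $f$ vanishes on $[-\ell,\ell]$. Since $D'\ne0$, this gives $\sigma>2\ell+1>2\eta n$.

Let $I$ be the set of integers in $(\ell,\sigma-\ell-1]$, so that $|I|\le\sigma-2\eta n$. Together, $[-\ell,\ell]$ and $I$ make up $\sigma$ consecutive integers. Hence the linear map
$$(x,y)\mapsto(f(j))_{j\in I\cap(J\cup n\mathbb Z)}$$
is injective on $D'$. The set $I$ contains at most two multiples of $n$. Lemma 4 therefore gives
$$s\le(\sigma-2\eta n)\,d/n+\Delta$$
for an integer $\Delta=O(\sqrt d\log d)$ independent of $D'$. The two lower bounds on $\sigma$ prove the lemma. $\square$

### 3.2 A subspace containing many witnesses

**Lemma 6.** *There is an $F$-subspace $L\subseteq A_S$ with $L_\Omega\cap D=0$ such that at least*
$$2^{-2dh_2(\delta)-o(d)}\,|B_S|$$
*elements of $B_S$ have a witness in $L$.*

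*Proof.* We choose a random information set of $D$ as follows. Start with $D'=D$. While $D'\ne0$, pick a position uniformly from the support of $D'$, and replace $D'$ by its subspace of words vanishing there. Each step lowers the dimension by one.

Let $L$ consist of the words of $A_S$ that vanish at all chosen positions. Then $L_\Omega\cap D=0$.

Fix $w\in A_S$ of weight at most $2\delta n$. Consider the step at which $\dim D'=s$. By Lemma 5, whatever the earlier choices were, the new position avoids the support of $w$ with probability at least $1-\delta/\tau_s$.

The function $\varphi(\tau)=\log_2\frac{\tau}{\tau-\delta}$ is positive and decreasing on $(\delta,1]$. Also $\tau_s\le1$ for $s\le\dim D$, by Lemma 5. Therefore
$$-\log_2\Pr[w\in L]\le\sum_{s=1}^{\dim D}\varphi(\tau_s)\le\Delta\,\varphi(\eta)+2d\int_\delta^1\varphi(\tau)\,\mathrm d\tau=o(d)+2d\,h_2(\delta).$$
The last equality uses the antiderivative $\tau\log_2\tau-(\tau-\delta)\log_2(\tau-\delta)$.

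Choose one witness for each $a\in B_S$, and take the expected number of these that lie in $L$. Some outcome $L$ attains at least this expectation. $\square$

### 3.3 Few codes have a witness in this subspace

We use three standard facts about varieties over $\Omega$.

- **(G1)** If $X\to Z$ is a dominant morphism of irreducible varieties, then every nonempty fibre has dimension at least $\dim X-\dim Z$ [7, Exercise II.3.22].
- **(G2)** Define the degree of a closed subset of $\Omega^M$ as the sum of the degrees of its irreducible components. Then $\deg(X\cap Y)\le\deg X\cdot\deg Y$. This is Bézout's inequality [8, Theorem 1].
- **(G3)** An irreducible closed set $X\subseteq\Omega^M$ contains at most $\deg(X)\,q^{\dim X}$ points of $F^M$.

Fact (G3) does not require $X$ to be defined over $F$. It follows from (G2) by induction on $\dim X$: choose a coordinate that is nonconstant on $X$, and intersect $X$ with the $q$ hyperplanes on which this coordinate takes a value in $F$.

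**Lemma 7.** *Let $L\subseteq A_S$ be an $F$-subspace with $L_\Omega\cap D=0$. Then at most $2^mq^{\,m-g/2+|S|}$ elements of $\mathbb T_S$ have a witness in $L$.*

*Proof.* Identify $L_\Omega$ with an affine space by means of an $F$-basis of $L$. Let
$$V=\{(x,y)\in L_\Omega:\ \hat x(j)\hat x(-j)=\hat y(j)\hat y(-j)\ne0\ \text{ for all }j\in J^+\}.$$
This is an open subset of the zero set of $m$ polynomials of degree at most 2. By (G2), the irreducible components $X$ of $V$ satisfy
$$\sum_X\deg\overline X\le2^m,\tag{5}$$
where $\overline X$ is the Zariski closure.

Define a morphism $\pi:V\to\Omega^{J^+}$ by $\pi_j(x,y)=\hat y(j)/\hat x(j)$. For $Q\subseteq J^+$ and $\theta\in\Omega^Q$, let $N_Q(\theta)\subseteq L_\Omega$ be the solution space of the equations $(E_j)$, $j\in Q$. By the definition of $V$, the fibre of $\pi_Q=(\pi_j)_{j\in Q}$ over $\theta$ is contained in $N_Q(\theta)$.

**Step 1.** *For each component $X$ of $V$, the closure $Z$ of $\pi(X)$ has dimension at most $m-g/2$.*

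Regard the $\pi_j$ as functions on $X$. Choose a maximal algebraically independent subfamily $(\pi_j)_{j\in Q}$ of $(\pi_j)_{j\in P}$, and write $|Q|=|P|-e$. The dimension of $Z$ is the transcendence degree of the field generated by all the $\pi_j$. Only $g$ indices lie outside $P$, so
$$\dim Z\le|Q|+g=m-e.\tag{6}$$

Let $\theta^0=(\lambda^j)_{j\in Q}$. Imposing on $N_Q(\theta^0)$ the $2e$ further equations $(E_j)$ with $\theta_j=\lambda^j$, $j\in P\setminus Q$, leaves $L_\Omega\cap D=0$. Hence $\dim N_Q(\theta^0)\le2e$.

The condition $\dim N_Q(\theta)\le2e$ is a lower bound on the rank of a matrix whose entries are polynomials in $\theta$. It therefore holds on a nonempty open subset of $\Omega^Q$. By the choice of $Q$, the map $\pi_Q:X\to\Omega^Q$ is dominant, so its image meets this open set. Thus it has a nonempty fibre of dimension at most $2e$. By (G1),
$$\dim Z\le\dim X\le|Q|+2e=m-g+e.\tag{7}$$
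Averaging (6) and (7) completes Step 1.

**Step 2.** *Counting.*

Let $a\in\mathbb T_S$ have a witness in $L$. Put
$$L_a=\{(x,y)\in L:\ y^{(i)}=a^{(i)}x^{(i)}\text{ for all }i\in S\}.$$
Let $L_a^\circ$ be the subset of $L_a$ on which $x^{(i)}\ne0$ for all $i\in S$. An element of $L_a^\circ$ determines $a$, so these sets are pairwise disjoint.

For each $i\in S$, choose an $F$-linear functional of $x^{(i)}$ that is nonzero at the witness. The elements of $L_a$ that agree with the witness under these $|S|$ functionals all lie in $L_a^\circ$. Hence
$$|L_a^\circ|\ge q^{\dim L_a-|S|}.\tag{8}$$

Regard $a$ as an element of $\bigoplus_{i\in S}K_i\subset R$, and put $\theta(a)=(\hat a(j))_{j\in J^+}$. We have $\hat a(-j)=\hat a(j)^{-1}$ for $j\in J$. It follows that $(L_a)_\Omega=N_{J^+}(\theta(a))$, that $L_a^\circ\subseteq V$, and that $\pi$ equals $\theta(a)$ on $L_a^\circ$.

Suppose $L_a^\circ$ meets a component $X$. Then $\pi:X\to Z$ has a nonempty fibre contained in $(L_a)_\Omega$. By (G1) and Step 1,
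$$\dim L_a\ge\dim X-(m-g/2).\tag{9}$$

For each $a$ with a witness in $L$, give every point of $L_a^\circ$ the mass $q^{|S|-\dim L_a}$. By (8), each such $a$ contributes total mass at least $1$. By (9) and (G3), the total mass on a component $X$ is at most
$$\deg(\overline X)\,q^{\dim X}\cdot q^{|S|-\dim X+m-g/2}=\deg(\overline X)\,q^{\,m-g/2+|S|}.$$
Summing over $X$ and using (5) proves the lemma. $\square$

### 3.4 Conclusion

Lemmas 6 and 7 give
$$|B_S|\le2^{2dh_2(\delta)+m+o(d)}\,q^{\,m-g/2}.$$
Using $m=d/2$ and (4), we obtain
$$\log_2\frac{|B_S|}{q^{d/2}}\le\frac d2\Big(1+4h_2(\delta)-(\tfrac12-\eta)\log_2q\Big)+o(d).$$
By (3), the expression in parentheses is a negative constant. Lemma 3 now proves Theorem 1 under (A). $\square$

## 4. All fields: proofs of (B), (C) and (D)

In this section $h=h_q$.

### 4.1 Words of small weight

Let $\beta>0$ and $\beta'=\min(\beta,1-1/q)$. Define a probability distribution $\mu$ on $F$ by $\mu(0)=1-\beta'$ and $\mu(c)=\beta'/(q-1)$ for $c\ne0$. The *cost* of a string is the sum of $-\log_q\mu(c)$ over its symbols $c$. The empty string has cost $0$. We need two properties.

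- **(C1)** At most $q^\Lambda$ strings of a given length have cost at most $\Lambda$. Indeed, each has probability at least $q^{-\Lambda}$ under the product measure.
- **(C2)** If $y\in R$ and $|y|\le\beta n$, then the first $d+1$ coefficients of some cyclic shift of $y$ have cost at most $(d+1)h(\beta)$. Indeed, the whole word has cost at most $nh(\beta)$, and we can average over shifts.

Together with (2), these give
$$\#\{y\in R_S:|y|\le\beta n\}\le n\,q^{(d+1)h(\beta)}=q^{h(\beta)d+o(d)}.\tag{10}$$
This is a weak form of the estimate for balanced codes used in [2, 6].

### 4.2 Words of small weight and prescribed norm

Prescribing $y\bar y$ saves a third of the exponent in (10). The proof adapts the prefix–suffix method used for Sidon sets of vectors by Lindström [13] and by Cohen, Litsyn and Zémor [3]. It ends with the double count of Kővári, Sós and Turán [10].

**Lemma 8.** *Let $\beta>0$, and let $c_i\in K_i^\times$ for $i\in S$. Then the set*
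$$Y=\{y\in R_S:\ |y|\le\beta n,\ \ (y\bar y)^{(i)}=c_i\text{ for all }i\in S\}$$
*has at most $q^{\frac23h(\beta)d+o(d)}$ elements.*

*Proof.* Put $\Lambda=(d+1)h(\beta)$. For $0\le p\le d+1$, let $Y_p$ be the set of $y\in Y$ such that

- $(y_0,\dots,y_{p-1})$ has cost at most $2\Lambda/3$, and
- $(y_{p+1},\dots,y_d)$ has cost at most $\Lambda/3$.

The set $Y$ is invariant under cyclic shifts. Every $y\in Y$ has a shift in some $Y_p$: take the shift given by (C2), and then the largest $p$ satisfying the first condition. So $|Y|\le n\sum_p|Y_p|$.

Fix $p$. Call $(y_0,\dots,y_{p-1})$ the *prefix* of $y$ and $(y_p,\dots,y_d)$ its *suffix*. By (C1), the words of $Y_p$ have at most $M_1=q^{2\Lambda/3}$ prefixes and at most $M_2=q^{1+\Lambda/3}$ suffixes. By (2), we may regard $Y_p$ as the edge set of a simple bipartite graph between prefixes and suffixes.

*Claim: two distinct suffixes have at most $2^{|S|}$ common neighbours.*

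Let $y,y'\in Y_p$ have the two given suffixes and a common prefix. By (2), the word $z=y-y'\ne0$ is determined by the two suffixes. Let $S'=\{i\in S:z^{(i)}\ne0\}$. Then $z$ is a nonzero element of $R_{S'}$ with $p$ consecutive zero coefficients. So (2) gives $p\le k|S'|$.

Let $i\in S'$, and write $\xi=y^{(i)}$ and $b=z^{(i)}\ne0$. Then $\xi\bar\xi=c_i=(\xi-b)(\bar\xi-\bar b)$. Substituting $\bar\xi=c_i/\xi$ gives
$$\bar b\,\xi^2-b\bar b\,\xi+c_ib=0.$$
So there are at most $2^{|S'|}$ possibilities for $(y^{(i)})_{i\in S'}$.

Fix one of them. The word $y-\sum_{i\in S'}y^{(i)}$ lies in $R_{S\setminus S'}$, which has dimension $d+1-k|S'|\le d+1-p$. Its coefficients in positions $p,\dots,d$ are known from the suffix of $y$. By (2) this word is determined, and hence so is $y$. This proves the claim.

Let $E=|Y_p|$. Count the ordered pairs of distinct edges that share a prefix. Cauchy–Schwarz and the claim give
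$$E^2/M_1-E\le2^{|S|}M_2^2.$$
Therefore
$$E\le M_1+2^{|S|/2}M_2\sqrt{M_1}=(1+q\,2^{|S|/2})\,q^{2\Lambda/3}.$$
Summing over $p$ and multiplying by $n$ changes the exponent by $o(d)$. $\square$

### 4.3 Two bounds on the number of bad codes

For $0<\alpha\le\beta$, let $B_S(\alpha,\beta)$ be the set of $a\in\mathbb T_S$ that have a witness whose two halves have weights $\alpha n$ and $\beta n$, in either order. Then $B_S$ is a union of at most $n^2$ such sets, each with $\alpha+\beta\le2\delta$. Put $\kappa=2$ if $q=2$, and $\kappa=1$ otherwise.

**Lemma 9.** *We have*
$$|B_S(\alpha,\beta)|\le q^{\Psi(\alpha,\beta)d+o(d)},\qquad \Psi(\alpha,\beta)=\min\Big\{h(\alpha)+\tfrac23h(\beta),\ \ h(\alpha+\beta-\kappa\alpha\beta)\Big\}.$$

*Proof.* A witness $(x,y)$ determines $a$, and it satisfies $(x\bar x)^{(i)}=(y\bar y)^{(i)}\ne0$ for $i\in S$. Choose which half is the lighter one. Count the choices for that half by (10), and then the choices for the other half by Lemma 8. This gives the first bound.

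For the second bound we pass to a word fixed by a reflection. Fixed subcodes are a standard tool for codes with automorphisms; see, for example, [9]. Given a witness $(x,y)$ for $a$, put
$$z[u]=x+t^u\bar y\in R_S\qquad(0\le u<n).$$
In each $K_i$ with $i\in S$ we have $ax=y$ and $a\bar y=\bar x$. Hence, in each of these fields,
$$a\,z[u]=y+t^u\bar x=t^u\,\overline{z[u]}.$$
So the pair $(u,z[u])$ determines $a$, provided $z[u]^{(i)}\ne0$ for all $i\in S$. Call such a $u$ *good*.

For each $i\in S$, at most one $u$ has $z[u]^{(i)}=0$, because $\bar y^{(i)}\ne0$ and $t$ has order $n$ in $K_i$. So at least $n-|S|\ge n(1-1/k)$ values of $u$ are good.

On average over all $u$, the supports of $x$ and $t^u\bar y$ share $\alpha\beta n$ positions. For $q=2$, the entries at shared positions cancel. So the average of $|z[u]|$ is at most $\gamma n$, where $\gamma=\alpha+\beta-\kappa\alpha\beta$. Some good $u$ therefore has $|z[u]|\le\gamma n/(1-1/k)$.

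By (10) and the uniform continuity of $h$, there are at most $q^{h(\gamma)d+o(d)}$ possible pairs $(u,z[u])$ satisfying this weight bound. $\square$

### 4.4 Conclusion

By Lemmas 3 and 9, it suffices to bound $\Psi(\alpha,\beta)$ by a constant less than $1/2$ on the region $0<\alpha\le\beta$, $\alpha+\beta\le2\delta$.

**Case (B).** Since $h(\alpha)\le h(\beta)$, and $h$ is concave and nondecreasing,
$$\Psi(\alpha,\beta)\le h(\alpha)+\tfrac23h(\beta)\le\tfrac56\big(h(\alpha)+h(\beta)\big)\le\tfrac53h(\delta)<\tfrac12.$$

**Case (C).** Here $\Psi(\alpha,\beta)\le h(\alpha+\beta)\le h(2\delta)<\tfrac12$.

**Case (D).** Here $h=h_2$, $\kappa=2$, $\alpha\le0.058$ and $\beta\le0.116-\alpha$.

Suppose first that $\alpha\le0.039$. The function $h(\alpha)+\frac23h(0.116-\alpha)$ is increasing on $(0,0.058]$, because $h'(\alpha)\ge h'(0.116-\alpha)>0$ there. So
$$\Psi(\alpha,\beta)\le h(0.039)+\tfrac23h(0.077)<0.2378+\tfrac23\cdot0.3916<0.499.$$

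Suppose instead that $0.039\le\alpha\le0.058$. The expression $\alpha+\beta-2\alpha\beta$ is increasing in $\beta$, so it is at most
$$0.116-2\alpha(0.116-\alpha)\le0.116-2\cdot0.039\cdot0.077=0.109994.$$
Hence $\Psi(\alpha,\beta)\le h(0.11)<0.49992$.

This completes the proof of Theorem 1. $\square$
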